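\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\CBR}{\mathrm{CBR}}
\newcommand{\VBR}{\mathrm{VBR}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\EBG}{\mathrm{EBG}}
\newcommand{\MPS}{\mathrm{MPS}}
\newcommand{\Mr}{\mathrm{M3r}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Exact criteria for the co-occurrence of tail correlation functions\\
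among max-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Laplace transform of any infinitely divisible law on $(0,\infty)$ is, in every dimension, the tail correlation function (TCF) of a Brown-Resnick process. This follows from an exact description of the infinitely divisible members of four classes of TCFs. We also characterize the Brown-Resnick TCFs with a complete Bernstein variogram, and we give necessary and sufficient conditions for co-occurrence with extremal Gaussian and extremal binary Gaussian processes.
\end{abstract}

\section{Introduction}

For a stationary max-stable process $X$ on $\RR^d$ with standard Fr\'echet marginals, the \emph{tail correlation function (TCF)} is
\[
\chi(t)=\lim_{\tau\to\infty}\PP(X_t\geq\tau\mid X_o\geq\tau),\qquad t\in\RR^d.
\]
It is positive definite, and $1-\chi$ is subadditive \cite{ST}. The set of all TCFs has been described by affine inequalities \cite{FSS} and through $L^1$-embeddings \cite{JNS}; see \cite{ELMM} for recent work on the parallel problem for indicator variograms. These descriptions say whether \emph{some} process has a given TCF. They do not say which of the models in use have it.

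The closest earlier work is that of Strokorb, Ballani and Schlather \cite{SBS}, who raised the latter question. Their main results are several inclusions between classes of TCFs of mixing processes \cite[Propositions 2 and 3]{SBS} and sufficient conditions for non-ergodic processes to share a TCF \cite[Proposition 5]{SBS}. They link the widely used Brown-Resnick processes to the storm models only through the functions $\erfc(\|t\|^\alpha)$. To reach other TCFs, even $e^{-\|t\|}$, they enlarge the Brown-Resnick model by a random variance.

Here we strengthen both parts. The one-parameter family is replaced by two infinite-dimensional classes, each of which is characterized exactly (Theorems~\ref{thm:id} and~\ref{thm:cbr}). In particular, the powered exponential, Cauchy and Whittle-Mat\'ern functions are TCFs of ordinary Brown-Resnick processes whenever they are TCFs at all. The reason is that $-\log\erfc$ maps the right half-plane conformally onto the complement of an explicit convex set. In the non-ergodic case, the sufficient conditions are replaced by necessary and sufficient ones, valid for a larger class of processes (Theorem~\ref{thm:nonerg}).

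Section~\ref{sec:models} recalls the models and Section~\ref{sec:main} states the main results. Section~\ref{sec:counter} shows that the Brown-Resnick class misses some completely monotone TCFs already in dimension one. Section~\ref{sec:param} treats parametric families and settles the bound for the truncated power function that \cite{SBS} left open. The proofs are collected in Section~\ref{sec:proofs}.

\paragraph{Some notation}
Radial functions on $\RR^d$ are written as functions of $r=\|t\|$. We put $\erfc(z)=1-\erf(z)=1-2\pi^{-1/2}\int_0^z e^{-y^2}\D y$. The principal logarithm is $\Log$, and complex powers are principal too. The open right half-plane is $\HH$, and $Q=\{z\in\HH:\im z>0\}$. A \emph{variogram} is an even, conditionally negative definite real function on $\RR^d$ that vanishes at the origin $o$. Variograms form a convex cone that is closed under finite pointwise limits. Neither variograms nor correlation functions are assumed continuous.

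\section{Max-stable processes}\label{sec:models}

As in \cite{SBS}, $T^d_{\mathrm{model}}$ is the set of TCFs of a model on $\RR^d$. We need only the following descriptions of these sets, taken from \cite[Section 3]{SBS}.

\paragraph{Moving maxima (M3r, M2r and M3b)}
Moving maxima of random radial non-increasing shapes (M3r), of one deterministic such shape (M2r) and of normalized indicators of random balls (M3b) all yield the same set $T^d_{\Mr}$. It consists of the functions $\EE\,h_d(r/D)$, where $D>0$ is a random variable and $h_d$ is the survival function of the probability density proportional to $(1-u^2)^{(d-1)/2}$ on $(0,1)$. These functions are convex. By \cite{Gn}, the set $T^\infty_{\Mr}=\bigcap_d T^d_{\Mr}$ consists of the continuous functions $\varphi$ on $[0,\infty)$ with $\varphi(0)=1$ and $\varphi(\infty)=0$ for which $-\varphi'(\sqrt{\cdot})$ is completely monotone on $(0,\infty)$.

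\paragraph{Mixed Poisson storm processes (MPS)}
The set $T_{\MPS}$ is the same for all $d$. Its members are the Laplace transforms $\int e^{-rs}\,\D F(s)$ of probability laws $F$ on $(0,\infty)$. Up to scale, $F$ is the law of the intensity of the underlying hyperplane mosaic.

\paragraph{(Variance-mixed) Brown-Resnick processes (BR and VBR)}
The BR process with variogram $8\gamma$ has TCF $\erfc(\sqrt\gamma)$ \cite{KSH}. With $\gamma$ ranging over all variograms on $\RR^d$,
\[
T^d_{\BR}=\{\erfc(\sqrt\gamma)\},\qquad
T^d_{\VBR}=\{\varphi(\sqrt\gamma):\varphi\in T^\infty_{\Mr}\}.
\]

\paragraph{Extremal Gaussian and extremal binary Gaussian processes (EG and EBG)}
With $\rho$ ranging over all correlation functions on $\RR^d$,
\[
T^d_{\EG}=\{1-\sqrt{(1-\rho)/2}\},\qquad
T^d_{\EBG}=\{1-\pi^{-1}\arccos\rho\}.
\]

\medskip
In this notation, \cite[Proposition 3]{SBS} states that
\begin{equation}\label{eq:known}
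T_{\MPS}\subset T^\infty_{\Mr}\subset T^d_{\Mr},\qquad
T^d_{\BR}\cup T^\infty_{\Mr}\subset T^d_{\VBR},
\end{equation}
and that $\erfc(r^\alpha)\in T_{\MPS}\cap T^d_{\BR}$ exactly for $0<\alpha\leq1/2$.

\section{Co-occurrence of tail correlation functions}\label{sec:main}

\paragraph{Bernstein functions}
In this paper a \emph{Bernstein function} is a continuous function $b$ on $[0,\infty)$ with $b(0)=0$ whose derivative is completely monotone on $(0,\infty)$. We use the following standard facts, see \cite[Chapters 1, 3, 5 and Theorem 6.2]{SSV} and \cite[Chapter 3]{BCR}.
\begin{itemize}
\item[(B1)] Complete monotonicity is preserved by products, by mixtures and pointwise limits with finite values, and by inserting a non-zero Bernstein function into the argument.
\item[(B2)] If $b$ is a Bernstein function and $\gamma$ a variogram, then $b\circ\gamma$ is a variogram.
\item[(B3)] The Laplace transforms of infinitely divisible laws on $[0,\infty)$ are exactly the functions $e^{-b}$ with $b$ a Bernstein function.
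\item[(B4)] Let $b:[0,\infty)\to[0,\infty)$ be continuous with $b(0)=0$. If $b$ extends holomorphically from $(0,\infty)$ to $\CC\setminus(-\infty,0]$ and maps the open upper half-plane into itself, then $b$ is a Bernstein function. Such functions are the (non-zero) \emph{complete} Bernstein functions.
\end{itemize}

Our first result places $T^d_{\BR}$ between two classes whose definitions do not involve the error function.

\begin{proposition}\label{prop:sandwich}
Let $d\geq1$ and $\chi:\RR^d\to(0,1]$.
\begin{enumerate}[a)]
\item If $(\log\chi)^2$ is a variogram, then $\chi\in T^d_{\BR}$.
\item If $\chi\in T^d_{\BR}$, then $-\log\chi$ is a variogram, and $\chi^p\in T^d_{\BR}$ for all real $p\geq1$.
\end{enumerate}
\end{proposition}

The exponents are best possible. For $0<q<2$ the function $\chi=\exp(-r^{2/q})$ is not a TCF (Proposition~\ref{prop:param}), although $|\log\chi|^q$ is a variogram. For $\chi=\erfc(r)$ and $q>1$, the function $|\log\chi|^q$ grows faster than $r^2$ and is therefore not a variogram. Finally, $\erfc(r)^p$ is not a TCF for $0<p<1$ (Proposition~\ref{prop:param}).

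\subsection{Mixing processes}

For a class $T$ of TCFs we call
\[
I(T)=\{\chi:\chi^s\in T\text{ for all }s>0\}
\]
its \emph{infinitely divisible part}. Schoenberg's theorem \cite{Sch} identifies the strictly positive, infinitely divisible correlation functions as the functions $e^{-\gamma}$. The next theorem is its counterpart for our models. Let $\mathcal E$ be the set of continuous functions $f$ on $[0,\infty)$ with $f(0)=0$ for which $f'(\sqrt{\cdot})$ exists and is completely monotone on $(0,\infty)$.

\begin{theorem}\label{thm:id}
For every $d\geq1$:
\begin{enumerate}[a)]
\item $I(T^d_{\BR})=I(T^d_{\VBR})=\{e^{-\sqrt\gamma}:\gamma\text{ a variogram on }\RR^d\}$.
\item $I(T^\infty_{\Mr})=\{e^{-f}:f\in\mathcal E\text{ unbounded}\}$, and $I(T_{\MPS})$ consists of the Laplace transforms of infinitely divisible laws on $(0,\infty)$.
\item $I(T_{\MPS})\subsetneq I(T^\infty_{\Mr})\subsetneq I(T^d_{\BR})$.
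\end{enumerate}
\end{theorem}

Among infinitely divisible TCFs, therefore, variance mixing adds nothing, and the inclusion $T^\infty_{\Mr}\subset T^d_{\VBR}$ of \eqref{eq:known} holds with BR in place of VBR.

A second exact criterion does without infinite divisibility. Put
\[
T_{\CBR}=\Big\{\erfc\sqrt{b(r^2)}:b\text{ a non-zero complete Bernstein function}\Big\}.
\]
By (B2), $T_{\CBR}\subset T^d_{\BR}$ for all $d$. The choice $b(x)=x^\alpha$ gives the examples of \cite{SBS}. Define the closed convex set
\[
K=\{u+iv:|v|<\pi/2,\ u\leq\log\cos v\},
\]
and let $\Omega=\CC\setminus K$ and $\Omega_+=\{w\in\Omega:\im w>0\}$. Note that $\HH\subset\Omega$ and $Q\subset\Omega_+$.

\begin{theorem}\label{thm:cbr}
Let $\varphi:[0,\infty)\to(0,1]$ be continuous with $\varphi(0)=1$, and let $f=-\log\varphi$.
\begin{enumerate}[a)]
\item $\varphi\in T_{\CBR}$ if and only if $f$ extends holomorphically from $(0,\infty)$ to $\HH$ with $f(Q)\subset\Omega_+$.
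\item If $\varphi\in T_{\MPS}$, then $\varphi\in T_{\CBR}$ if and only if $f(\sqrt{\cdot})$ is a complete Bernstein function.
\item $T_{\CBR}$ is closed under products.
\end{enumerate}
\end{theorem}

Both theorems give conditions that can be read off the mixing law of a Poisson storm process.

\begin{corollary}\label{cor:six}
Let $\varphi$ be the Laplace transform of a law $F$ on $(0,\infty)$. Suppose that
\begin{enumerate}[(i)]
\item $F$ is infinitely divisible, or
\item $F$ is the law of $c+S_1+\dots+S_n$, where $c\geq0$ and the $S_j$ are independent with non-increasing densities on $(0,\infty)$.
\end{enumerate}
Then, in every dimension, $\varphi$ is the common TCF of an MPS, an M2r, an M3b and a BR process. Moreover, $\varphi(\sqrt\gamma)\in T^d_{\BR}$ for every variogram $\gamma$ on $\RR^d$. In case (ii) we have $\varphi\in T_{\CBR}$.
\end{corollary}

Some hypothesis on $F$ is needed, see Proposition~\ref{prop:notBR}. We do not claim a description of all of $T_{\MPS}\cap T^d_{\BR}$.

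\begin{example}
The TCF $e^{-r}$ of an unmixed Poisson storm process is also the TCF of the BR process with variogram
\[
8\,[\erfc^{-1}(e^{-r})]^2 .
\]
This variogram is valid in all dimensions. It behaves like $2\pi r^2$ at the origin and like $8r$ at infinity.
\end{example}

\subsection{Non-ergodic processes}

Fix an invariant mean $M$, that is, a positive, translation invariant linear functional on the bounded real functions on $\RR^d$ with $M(1)=1$. Such means exist on every abelian group. If $h$ has a limit at infinity, then $M(h)$ is this limit. The two means in the next theorem do not depend on the choice of $M$, and for continuous $\chi$ they are the limits of averages over large balls (see Lemma~\ref{lem:mean}).

\begin{theorem}\label{thm:nonerg}
Let $d\geq1$, $\chi\in T^d_{\VBR}\cup T^d_{\EG}$ and $\eta=1-\chi$.
\begin{enumerate}[a)]
\item $\chi\in T^d_{\EG}$ if and only if $M(\eta^2)\leq1/2$.
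\item $\chi\in T^d_{\EBG}$ if and only if $M(\cos\pi\eta)\geq0$.
\end{enumerate}
Consequently, $T^d_{\VBR}\cap T^d_{\EBG}\subset T^d_{\EG}$.
\end{theorem}

If $\chi$ has a limit $\chi_\infty$ at infinity, the conditions read $\chi_\infty\geq1-1/\sqrt2$ and $\chi_\infty\geq1/2$. In \cite[Proposition 5]{SBS} the TCFs are built from a correlation function $\rho=\alpha+(1-\alpha)\rho_0$. Theorem~\ref{thm:nonerg} shows that the three bounds found there are necessary when $\rho_0$ vanishes at infinity. In general they are not necessary.

\begin{example}
Let $\chi$ be the TCF of the EG process on $\RR$ with $\rho(t)=\alpha+(1-\alpha)\cos t$, $0\leq\alpha\leq1$. Then $\eta(t)=\sqrt{1-\alpha}\,|\sin(t/2)|$ and $M(\cos\pi\eta)=J_0(\pi\sqrt{1-\alpha})$. Hence $\chi\in T^1_{\EBG}$ if and only if $\alpha\geq1-(j/\pi)^2\approx0.414$, where $j$ is the first positive zero of the Bessel function $J_0$. The condition in \cite{SBS} is $\alpha\geq1/2$.
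\end{example}

\section{Counterexamples}\label{sec:counter}

By \cite[Proposition 7c]{SBS}, $T^\infty_{\Mr}\setminus T^d_{\BR}$ is non-empty from some unspecified dimension $d_0$ on. We show that $d_0=1$, even for the smaller class $T_{\MPS}$.

\begin{proposition}\label{prop:notBR}
Let $p>0$ be sufficiently small and let $\varphi\in T^\infty_{\Mr}$. For all sufficiently small $a>0$, the function $p\,\varphi(ar)+(1-p)e^{-r}$ lies in none of the classes $T^d_{\BR}$. In particular, $T_{\MPS}\setminus T^d_{\BR}\neq\emptyset$ for every $d\geq1$.
\end{proposition}

\begin{proposition}\label{prop:regions}
For every $d\geq1$, each of the four sets
\[
T_{\MPS},\qquad T^\infty_{\Mr}\setminus T_{\MPS},\qquad
T^d_{\Mr}\setminus T^\infty_{\Mr},\qquad T^d_{\VBR}\setminus T^d_{\Mr}
\]
meets both $T^d_{\BR}$ and $T^d_{\VBR}\setminus T^d_{\BR}$. The variograms involved can be taken radial and increasing to infinity.
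\end{proposition}

Since also $h_d\in T^d_{\Mr}\setminus T^d_{\VBR}$ \cite[Proposition 7b]{SBS}, all nine regions that \eqref{eq:known} allows are non-empty in every dimension.

\section{Parametric families}\label{sec:param}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Family & Function & Range\\
\midrule
powered exponential & $\exp(-r^\nu)$ & $\nu\leq1$\\
Cauchy & $(1+r^\nu)^{-\beta}$ & $\nu\leq1$\\
Whittle-Mat\'ern & $2^{1-\nu}\Gamma(\nu)^{-1}r^\nu K_\nu(r)$ & $\nu\leq1/2$\\
powered arctan & $1-\frac2\pi\arctan(r^\nu)$ & $\nu\leq1$\\
Dagum, with $\nu\leq2$ & $1-(1+r^{-\nu})^{-\beta}$ & $\nu\beta\leq1$\\
powers of $\erfc$ & $\erfc(r)^\nu$ & $\nu\geq1$\\
\bottomrule
\end{tabular}
\caption{Sharp ranges for being the TCF of a BR process. All parameters are positive.}\label{tab}
\end{table}

\begin{proposition}\label{prop:param}
Let $d\geq1$.
\begin{enumerate}[a)]
\item Each function in Table~\ref{tab} belongs to $T_{\CBR}\subset T^d_{\BR}$ within the stated range. Outside this range it is not a TCF.
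\item The truncated power function $(1-r)_+^\nu$ is a TCF on $\RR^d$ if and only if $\nu\geq(d+1)/2$. In this case it belongs to $T^d_{\Mr}$.
\end{enumerate}
\end{proposition}

For the first three families, the ranges for being a TCF are those of \cite[Table 4]{SBS}; the BR realization is new. Part b) is given there for odd $d$. For even $d$ it closes the gap $(d+1)/2\leq\nu<d/2+1$.

\section{Proofs}\label{sec:proofs}

Let $m(z)=e^{z^2}\erfc(z)$. We use the classical formulae \cite[7.7.2 and 7.12.1]{DLMF}
\begin{align}
m(z)&=\frac1\pi\int_{\RR}\frac{e^{-s^2}}{z+is}\,\D s, && z\in\HH,\label{eq:int}\\
\sqrt\pi\,z\,m(z)&=1-\frac1{2z^2}+O(|z|^{-4}), && z\to\infty\text{ in }\overline\HH.\label{eq:asy}
\end{align}

\begin{lemma}\label{lem:conf}
The function $\erfc$ has no zeros in $\overline\HH$. The branch of $L=-\log\erfc$ with $L(0)=0$ maps $\HH$ conformally onto $\Omega$, and $Q$ onto $\Omega_+$.
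\end{lemma}

\begin{proof}
By \eqref{eq:int}, $\re m>0$ on $\HH$. On the imaginary axis,
\begin{equation}\label{eq:axis}
\erfc(iy)=1-i\,\frac2{\sqrt\pi}\int_0^y e^{s^2}\D s,
\end{equation}
so $\re m(iy)=e^{-y^2}>0$. Thus $L(z)=z^2-\Log m(z)$ is holomorphic in a neighbourhood of $\overline\HH$, and
\[
L'(z)=\frac{2}{\sqrt\pi\,m(z)}
\]
has positive real part on $\overline\HH$. A difference quotient of $L$ is the average of $L'$ over a segment, so it does not vanish. Hence $L$ is injective on $\overline\HH$. (This is the Noshiro-Warschawski argument.)

Write \eqref{eq:axis} as $1-i\tan v=e^{-iv}/\cos v$. As $y$ runs through $\RR$, $v$ runs through $(-\pi/2,\pi/2)$, and $L(iy)=\log\cos v+iv$. Therefore $L(i\RR)=\partial K$.

By \eqref{eq:asy}, $L(z)/z^2\to1$ as $z\to\infty$ in $\overline\HH$, so $L(\overline\HH)$ is closed. By injectivity, $L(\HH)=L(\overline\HH)\setminus\partial K$. This set is open, connected and relatively closed in $\CC\setminus\partial K$. It is thus one of the two components of $\CC\setminus\partial K$, namely $\Omega$ or the interior of $K$. It contains $L((0,\infty))=(0,\infty)$, so it is $\Omega$.

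Finally, $\im L(x+iy)=\int_0^y\re L'(x+is)\,\D s$ has the sign of $y$. This gives $L(Q)=\Omega_+$.
\end{proof}

From now on let $g=(L^{-1})^2$. This function is holomorphic on $\Omega$ and maps $\Omega_+$ into the upper half-plane. On $[0,\infty)$ it is the continuous function $g(w)=[\erfc^{-1}(e^{-w})]^2$. For $\chi:\RR^d\to(0,1]$,
\begin{equation}\label{eq:BR}
\chi\in T^d_{\BR}\quad\Longleftrightarrow\quad g(-\log\chi)\text{ is a variogram.}
\end{equation}
In particular, $T^d_{\BR}$ is closed under strictly positive pointwise limits.

\begin{proof}[Proof of Proposition~\ref{prop:sandwich}]
Since $K$ is convex and contains $0$, we have $p\Omega\subset\Omega$ and $p\Omega_+\subset\Omega_+$ for $p\geq1$. The square root maps $\CC\setminus(-\infty,0]$ onto $\HH\subset\Omega$, and the upper half-plane onto $Q\subset\Omega_+$. By Lemma~\ref{lem:conf} and (B4),
\[
b_1(x)=g(\sqrt x),\qquad b_2(x)=L(\sqrt x),\qquad b_3(x)=g\big(pL(\sqrt x)\big)
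\]
are complete Bernstein functions. In a) we have $g(-\log\chi)=b_1((\log\chi)^2)$. In b), with $\chi=\erfc(\sqrt\gamma)$, we have $-\log\chi=b_2(\gamma)$ and $g(-\log\chi^p)=b_3(\gamma)$. All claims follow from (B2) and \eqref{eq:BR}.
\end{proof}

The next lemma extends \cite[Lemma 20]{SBS}, which is the case $f=\erf$, by the same factorization of the derivative. For Bernstein functions $f$ its conclusion is also known, cf.\ \cite{BBD}.

\begin{lemma}\label{lem:square}
If $f\in\mathcal E$, then $f(\sqrt{\cdot})^2$ is a Bernstein function. Consequently, $(1-\chi)^2$ is a variogram for every $\chi\in T^d_{\VBR}$.
\end{lemma}

\begin{proof}
For $x>0$,
\[
\frac{\D}{\D x}f(\sqrt x)^2=f'(\sqrt x)\,\frac{f(\sqrt x)}{\sqrt x}
=f'(\sqrt x)\int_0^1f'\big(\sqrt{u^2x}\big)\,\D u,
\]
which is completely monotone by (B1). If $\chi=\varphi(\sqrt\gamma)$ with $\varphi\in T^\infty_{\Mr}$, apply this to $f=1-\varphi\in\mathcal E$ and use (B2).
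\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
a) If $\chi=e^{-\sqrt\gamma}$, then $(\log\chi^s)^2=s^2\gamma$. By Proposition~\ref{prop:sandwich}a), $\chi\in I(T^d_{\BR})\subset I(T^d_{\VBR})$. Conversely, let $\chi\in I(T^d_{\VBR})$. Then $0<\chi\leq1$, and $s^{-2}(1-\chi^s)^2$ is a variogram for each $s>0$ by Lemma~\ref{lem:square}. Letting $s\downarrow0$ shows that $(\log\chi)^2$ is a variogram.

b) Let $\varphi\in I(T^\infty_{\Mr})$. Then $\varphi>0$, and $f=-\log\varphi$ is continuous and unbounded with $f(0)=0$. The functions
\begin{equation}\label{eq:power}
-s^{-1}(\varphi^s)'(\sqrt x)=f'(\sqrt x)\,e^{-sf(\sqrt x)}
\end{equation}
are completely monotone, and $s\downarrow0$ gives $f\in\mathcal E$. Conversely, let $f\in\mathcal E$ be unbounded and $\varphi=e^{-f}$. Then $f(\sqrt{\cdot})$ has the completely monotone derivative $f'(\sqrt x)/(2\sqrt x)$, so it is a Bernstein function. By (B1), \eqref{eq:power} is completely monotone for every $s>0$, whence $\varphi^s\in T^\infty_{\Mr}$. The statement on $T_{\MPS}$ is (B3), because a law on $[0,\infty)$ has no atom at $0$ exactly when its Laplace transform vanishes at infinity.

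c) The first inclusion follows from \eqref{eq:known}. For $f\in\mathcal E$ the function $f(\|t\|)^2$ is a variogram by Lemma~\ref{lem:square} and (B2). With a) and b) this gives the second inclusion.

The function $f=\operatorname{arsinh}$ lies in $\mathcal E$, as $f'(\sqrt x)=(1+x)^{-1/2}$. It is not a Bernstein function, as $f''$ is not monotone. So the first inclusion is strict. For the second one consider the variograms
\begin{equation}\label{eq:gdn}
\gamma_{\delta,n}(r)=r^2+\delta(1-e^{-nr^2}),\qquad \delta,n>0,
\end{equation}
and any $\psi\in T_{\MPS}$. As $n\to\infty$, $\psi(\sqrt{\gamma_{\delta,n}})$ tends to $\psi(\sqrt{r^2+\delta})$ on $(0,\infty)$. The limit is strictly decreasing and its derivative tends to $0$ as $r\downarrow0$, so it is not convex. Hence
\begin{equation}\label{eq:nonconvex}
\psi(\sqrt{\gamma_{\delta,n}})\notin T^d_{\Mr}\qquad\text{for fixed $\delta$ and all large $n$.}
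\end{equation}
Now take $\psi(r)=e^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cbr}]
a) Let $\varphi=\erfc\sqrt{b(r^2)}$ with $b$ a non-zero complete Bernstein function. Then $b$ preserves the upper half-plane, the lower half-plane and $(0,\infty)$. So $u(z)=\sqrt{b(z^2)}$ is holomorphic on $\HH$ with $u(\HH)\subset\HH$ and $u(Q)\subset Q$. By Lemma~\ref{lem:conf}, $L\circ u$ is the required extension of $f$.

Conversely, suppose that the extension exists. By reflection, $f$ maps the fourth quadrant into the complex conjugate of $\Omega_+$. Since $f\geq0$ on $(0,\infty)$, the set $f(\HH)$ contains no negative number. This set is open, so it does not contain $0$ either. Hence $f(\HH)\subset\Omega$. Now $b(x)=g(f(\sqrt x))$ satisfies the hypotheses of (B4), and $\varphi=\erfc\sqrt{b(r^2)}$.

b) By (B4), $f(\sqrt{\cdot})$ is a complete Bernstein function if and only if $f$ extends holomorphically to $\HH$ with $\im f>0$ on $Q$. By a) this condition is necessary. If it holds, then $e^{-f(z)}=\int e^{-zs}\,\D F(s)$ on $\HH$ by the identity theorem. The integral has modulus less than $1$, so $\re f>0$. Thus $f(Q)\subset Q\subset\Omega_+$, and a) applies.

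c) By a) it suffices to show that $\Omega_++\Omega_+\subset\Omega_+$. Let $u_j+iv_j\in\Omega_+$ for $j=1,2$. The case $v_1+v_2\geq\pi/2$ is clear. Otherwise
\[
u_1+u_2>\log(\cos v_1\cos v_2)\geq\log\cos(v_1+v_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
In view of \eqref{eq:known} we only have to treat the BR class. In case (i), $f=-\log\varphi$ lies in $\mathcal E$ by Theorem~\ref{thm:id}. So $f(\sqrt\gamma)^2$ is a variogram by Lemma~\ref{lem:square}, and Proposition~\ref{prop:sandwich}a) applies to $\varphi(\sqrt\gamma)$.

In case (ii), let $k_j$ be the density of $S_j$ and $\varphi_j$ its Laplace transform. For $x+iy\in Q$,
\[
\im\varphi_j(x+iy)=-\int_0^\infty e^{-xs}k_j(s)\sin(ys)\,\D s<0.
\]
To see the sign, pair each positive half-period of the sine with the following negative one, and note that $e^{-xs}k_j(s)$ decreases strictly where it is positive. Consequently $\varphi_j$ omits $(-\infty,0]$ on $\HH$, and $-\Log\varphi_j$ is holomorphic there with positive imaginary part on $Q$. By Theorem~\ref{thm:cbr}b), $\varphi_j\in T_{\CBR}$. The same holds for $e^{-cr}$ if $c>0$. So $\varphi\in T_{\CBR}$ by Theorem~\ref{thm:cbr}c). With $\varphi=\erfc\sqrt{b(r^2)}$ we get $\varphi(\sqrt\gamma)=\erfc\sqrt{b\circ\gamma}\in T^d_{\BR}$.
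\end{proof}

For continuous variograms the following lemma is a well-known consequence of Bochner's theorem, cf.\ \cite{GSS}. In that case the least admissible $c$ is the limit of the averages of $v$ over large balls.

\begin{lemma}\label{lem:mean}
Let $v$ be a bounded variogram and $c\in\RR$. Then $c-v$ is positive definite if and only if $c\geq M(v)$.
\end{lemma}

\begin{proof}
A bounded family $(x_t)$ in a real Hilbert space has a barycentre $\bar x$, defined by $\langle\bar x,y\rangle=M_t\langle x_t,y\rangle$ for all $y$. Here $M_t$ is the mean with respect to $t$.

If $c-v(t-s)=\langle x_t,x_s\rangle$ for all $s,t$, then $\langle\bar x,x_s\rangle=c-M(v)$ for all $s$. Hence $c-M(v)=\|\bar x\|^2\geq0$.

For the converse write $v(t-s)=\frac12\|x_t-x_s\|^2$. The family $(x_t)$ is bounded, and after a translation $\bar x=0$. Taking the mean in $t$ gives $M(v)=\frac12\|x_s\|^2+\frac12M_t\|x_t\|^2$. So $\|x_s\|^2$ is constant and equal to $M(v)$. Thus $M(v)-v(t-s)=\langle x_t,x_s\rangle$ is positive definite, and so is $c-v$ for $c\geq M(v)$.
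\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonerg}]
The function $\eta^2$ is a variogram with values in $[0,1]$. This is Lemma~\ref{lem:square} for VBR processes, and for EG processes $\eta^2=(1-\rho)/2$.

a) We have $\chi\in T^d_{\EG}$ if and only if $1-2\eta^2$ is positive definite. Apply Lemma~\ref{lem:mean}.

b) We have $\chi\in T^d_{\EBG}$ if and only if $\cos\pi\eta$ is positive definite. By Lemma~\ref{lem:mean}, every factor in
\[
\cos\frac{\pi\eta}2=\prod_{k=1}^\infty\Big(1-\frac{\eta^2}{(2k-1)^2}\Big)
\]
is a correlation function. Hence $\cos^2(\pi\eta/2)$ is a correlation function, and $v=1-\cos\pi\eta=2-2\cos^2(\pi\eta/2)$ is a bounded variogram. Apply Lemma~\ref{lem:mean} to $v$ with $c=1$.

The final assertion follows from a), b) and the inequality $\cos\pi\eta\leq1-2\eta^2$, which holds because $\sin(\pi\eta/2)\geq\eta$ for $0\leq\eta\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notBR}]
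Variograms restrict to variograms on a line, and $T^1_{\BR}$ is closed under strictly positive limits. Letting $a\downarrow0$, we see that it suffices to prove $p+(1-p)e^{-r}\notin T^1_{\BR}$ for small $p$. Write $p=1/(1+e^\ell)$ and
\[
f_\ell(r)=-\log\big(p+(1-p)e^{-r}\big)=\log\frac{1+e^{-\ell}}{e^{-r}+e^{-\ell}},\qquad
f_\ell'(r)=\frac1{1+e^{r-\ell}}.
\]
With $x=L^{-1}(w)$ we have $g'(w)=2x/L'(x)=\sqrt\pi\,x\,m(x)$. Put $q=1-g'$. This function is continuous on $[0,\infty)$. By \eqref{eq:asy} and $L(x)\sim x^2$,
\begin{equation}\label{eq:q}
\lim_{w\to\infty}w\,q(w)=\tfrac12,\qquad C:=\sup_{w>0}|w\,q(w)|<\infty.
\end{equation}

Suppose that $\gamma=g\circ f_\ell$ is a variogram on $\RR$. It tends to a finite limit $\gamma(\infty)$ exponentially fast. By Lemma~\ref{lem:mean}, $\gamma(\infty)-\gamma$ is positive definite, so its Fourier transform is non-negative. At $\omega=2\pi/\ell$, integration by parts gives
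\begin{equation}\label{eq:AB}
0\leq\omega\int_0^\infty(\gamma(\infty)-\gamma(r))\cos(\omega r)\,\D r
=\int_0^\infty\gamma'(r)\sin(\omega r)\,\D r=A_\ell-B_\ell,
\end{equation}
where
\[
A_\ell=\int_0^\infty f_\ell'(r)\sin(\omega r)\,\D r,\qquad
B_\ell=\int_0^\infty\ell\,q(f_\ell(\ell u))\,f_\ell'(\ell u)\sin(2\pi u)\,\D u.
\]

We have $\int_0^\ell\sin(\omega r)\,\D r=0$, $|f_\ell'(r)-\mathbf 1_{[0,\ell]}(r)|\leq e^{-|r-\ell|}$ and $|\sin\omega r|\leq\omega|r-\ell|$. Hence $|A_\ell|\leq2\omega\to0$ as $\ell\to\infty$.

For $\ell\geq2$ we have $f_\ell(\ell)\geq\ell-\log2\geq\ell/2$. Since $f_\ell$ is concave and increasing with $f_\ell(0)=0$, it follows that $f_\ell(\ell u)\geq\min(u,1)\,\ell/2$. By \eqref{eq:q}, the integrand of $B_\ell$ is bounded in modulus by the integrable function
\[
2C\,\frac{|\sin2\pi u|}{\min(u,1)}\,\min(1,e^{1-u}).
\]
As $\ell\to\infty$, we have $f_\ell(\ell u)/\ell\to\min(u,1)$, and $f_\ell'(\ell u)$ tends to $1$ for $u<1$ and to $0$ for $u>1$. By dominated convergence,
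\[
B_\ell\longrightarrow\int_0^1\frac{\sin2\pi u}{2u}\,\D u
=\int_0^{1/2}\Big(\frac1{2u}-\frac1{2u+1}\Big)\sin(2\pi u)\,\D u>0.
\]
So \eqref{eq:AB} fails for all large $\ell$, and \eqref{eq:BR} gives the claim. For the last assertion take $\varphi(r)=e^{-r}$.
\end{proof}

The next proof uses Proposition~\ref{prop:param}b), whose proof below is independent of it.

\begin{proof}[Proof of Proposition~\ref{prop:regions}]
\emph{First set.} Take $\psi_0(r)=e^{-r}\in T^d_{\BR}$ and some $\psi_1\in T_{\MPS}\setminus T^d_{\BR}$.

\emph{Second set.} Take $\erfc(r)$, and $p\erfc(ar)+(1-p)e^{-r}$ as in Proposition~\ref{prop:notBR}. Both lie in the convex set $T^\infty_{\Mr}$. Both are entire and, by \eqref{eq:axis}, unbounded on $\overline\HH$. So neither is the Laplace transform of a probability law.

For the other two sets we use functions $\psi_i(\sqrt{\gamma_j})\in T^d_{\VBR}$, where the variograms $\gamma_j$ tend to $r^2$ pointwise. Then $\psi_0(\sqrt{\gamma_j})\in T^d_{\BR}$ for all $j$ by Theorem~\ref{thm:id}a). On the other hand, $\psi_1(\sqrt{\gamma_j})\notin T^d_{\BR}$ for large $j$, since these functions tend to $\psi_1$. It remains to choose $\gamma_j$ so that both functions lie in the required set.

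\emph{Third set.} Let $k\neq0$ be smooth with compact support in $(1,2)$, let $0<\alpha<1$, and put $\gamma=r^{2\alpha}+\varepsilon k(r)$. There are a constant $c>0$ and a real Schwartz function $\hat k$ such that
\[
\gamma(\|t\|)=\int_{\RR^d}(1-\cos\langle t,\omega\rangle)
\big(c\|\omega\|^{-d-2\alpha}-\varepsilon\hat k(\omega)\big)\,\D\omega .
\]
So for small $\varepsilon>0$, $\gamma$ is a variogram and is increasing in $r$.

The functions $\psi_i(r^\alpha)$ are completely monotone and not constant, so none of their derivatives has a zero in $[1,2]$. For small $\varepsilon$, the functions $\chi_i=\psi_i(\sqrt\gamma)$ therefore satisfy $(-1)^n\chi_i^{(n)}\geq0$ on $(0,\infty)$ for $0\leq n\leq d+1$. By Williamson's theorem \cite{Wi}, a function with this property and with limits $1$ at $0$ and $0$ at infinity is a scale mixture of $(1-r)_+^d$. Thus $\chi_i\in T^d_{\Mr}$ by Proposition~\ref{prop:param}b).

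However, $\chi_i$ agrees with $\psi_i(r^\alpha)$ outside $[1,2]$ but not everywhere. It is not analytic on $(0,\infty)$, so $\chi_i\notin T^\infty_{\Mr}$. Now take $\alpha_j\uparrow1$ and sufficiently small $\varepsilon_j\downarrow0$.

\emph{Fourth set.} Take $\gamma_j=\gamma_{1/j,n_j}$ from \eqref{eq:gdn}, with $n_j$ so large that \eqref{eq:nonconvex} holds for both $\psi_0$ and $\psi_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
a) Let $\varphi$ be a function from Table~\ref{tab} with parameters in the stated range. For the first two families, $-\log\varphi$ extends to $z^\nu$ and $\beta\Log(1+z^\nu)$. Both map $Q$ into $Q$, so Theorem~\ref{thm:cbr}a) applies. It also applies to the last family, where $-\log\varphi=\nu L$ and $\nu\Omega_+\subset\Omega_+$.

The Whittle-Mat\'ern function is $e^{-r}$ for $\nu=1/2$. For $\nu<1/2$ it is a multiple of $\int_1^\infty e^{-rs}(s^2-1)^{-\nu-1/2}\,\D s$, by \cite[10.32.8]{DLMF} and $K_\nu=K_{-\nu}$. This is case (ii) of Corollary~\ref{cor:six} with $c=1$.

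For the arctan and Dagum families, $1-\varphi$ is holomorphic on $\HH$ and maps $Q$ into $Q$. Indeed, $\arctan(Q)\subset Q$, and the argument of $(1+z^{-\nu})^{-\beta}$ lies in $(0,\nu\beta\pi/2)$ for $z\in Q$. Thus $\im\varphi<0$ and $\re\varphi<1$ on $Q$. It follows that $-\Log\varphi=u+iv$ is holomorphic on $\HH$, with $v>0$ and $e^{-u}\cos v<1$ on $Q$. Hence $u+iv\in\Omega_+$ on $Q$, and Theorem~\ref{thm:cbr}a) applies again.

Outside the stated ranges, $\eta=1-\varphi$ is not subadditive. For the first five families $\eta(r)=o(r)$ as $r\downarrow0$, which contradicts $0<\eta(1)\leq n\,\eta(1/n)$. For the last family $\eta''(0)=4\nu(1-\nu)/\pi>0$, so $\eta(2r)>2\eta(r)$ for small $r$.

b) For $\nu<(d+1)/2$ the function is not positive definite on $\RR^d$ \cite{Go}. Let $\nu\geq(d+1)/2$, and let $U$ and $Y$ have the survival functions $h_d$ and $(1-r)_+^\nu$. Beta integrals and the duplication formula give, for $\lambda\geq0$,
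\[
N(\lambda):=\frac{\EE Y^{2\lambda}}{\EE U^{2\lambda}}
=\mathrm{const}\cdot
\frac{\Gamma(\lambda+1)\,\Gamma(\lambda+1+d/2)}{\Gamma(\lambda+(\nu+1)/2)\,\Gamma(\lambda+1+\nu/2)} .
\]
We treat this ratio by the standard method for quotients of gamma functions, cf.\ \cite{BI}. The integral representation of the digamma function yields
\[
-(\log N)'(\lambda)=\int_0^\infty e^{-(\lambda+1)x}\,
\frac{1+e^{-xd/2}-e^{-(\nu-1)x/2}-e^{-\nu x/2}}{1-e^{-x}}\,\D x.
\]
The numerator increases with $\nu$. At $\nu=(d+1)/2$ it equals
\[
(1-e^{-(d-1)x/4})(1-e^{-(d+1)x/4})\geq0.
\]
So $-\log N$ is a Bernstein function. By (B3), $N(\lambda)=\EE D^{2\lambda}$ for a random variable $D$ with values in $(0,1]$, which we take independent of $U$. The bounded variables $Y^2$ and $(DU)^2$ have the same moments, hence the same law. Therefore
\[
(1-r)_+^\nu=\PP(DU>r)=\EE\,h_d(r/D)\in T^d_{\Mr}.\qedhere
\]
\end{proof}

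\end{document}
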